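\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Sp}{\mathbb{S}}
\newcommand{\Sg}{\Sigma}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\wh}{\widetilde h}
\newcommand{\e}{\varepsilon}
\DeclareMathOperator{\re}{Re}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{pro}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{df}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\begin{document}

\title[A short existence proof for the Toda system]{A short proof of the general existence result \\ for the Toda system on compact surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Battaglia, Jevnikar, Malchiodi and Ruiz proved that the singular $SU(3)$ Toda system is solvable, for all non-exceptional parameters, on every compact surface other than the sphere and the projective plane. We give a short proof of their theorem by carrying out the min-max argument on probability densities. The lower bound comes from Young's inequality and the Fej\'er kernel, the linking from Brouwer's theorem, and the deformation from one step of the natural fixed point iteration. The blow-up analysis which defines the exceptional set is quoted, as in the original proof.
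\end{abstract}

\maketitle

\section{Introduction}

\noindent The Toda system associated with the Cartan matrix of $SU(3)$,
$$
A=(a_{ij})=\begin{pmatrix}2&-1\\-1&2\end{pmatrix},
$$
governs holomorphic curves in $\C\mathbb P^2$ and self-dual vortices in non-abelian Chern--Simons theory. Let $(\Sg,g)$ be a compact connected surface without boundary and of unit area. We consider the system in the form
\begin{equation}\label{eq:sing}
-\Delta u_i=\sum_{j=1}^2a_{ij}\rho_j\left(\frac{h_je^{u_j}}{\int_\Sg h_je^{u_j}dV_g}-1\right)-4\pi\sum_{l=1}^m\alpha_{i,l}(\delta_{p_l}-1),\qquad i=1,2,
\end{equation}
with $\rho_i>0$, $\alpha_{i,l}\ge0$, distinct points $p_l\in\Sg$, and $h_i$ smooth and positive.

Let $G$ be the Green function of $-\Delta$ with zero mean. Adding $4\pi\sum_l\alpha_{i,l}G(\cdot,p_l)$ to $u_i$ removes the Dirac masses and gives the equivalent problem
\begin{equation}\label{eq:reg}
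-\Delta u_i=\sum_{j=1}^2a_{ij}\rho_j\left(\frac{\wh_je^{u_j}}{\int_\Sg \wh_je^{u_j}dV_g}-1\right),\qquad
\wh_i=h_i\,e^{-4\pi\sum_l\alpha_{i,l}G(\cdot,p_l)}.
\end{equation}
Each $\wh_i$ is continuous on $\Sg$ and positive away from the $p_l$, and $\log\wh_i\in L^1(\Sg)$.

The Euler--Lagrange functional of \eqref{eq:reg} is bounded below only when $\rho_1,\rho_2\le4\pi$, see \cite{jw}, so in general one has to look for saddle points. Our purpose is to give a short proof of the following result of Battaglia, Jevnikar, Malchiodi and Ruiz.

\begin{thm}[{\cite[Theorem 1.1]{bjmr}}]\label{t:main}
Suppose that $\Sg$ is not homeomorphic to $\Sp^2$ or to $\R\mathbb P^2$. Then \eqref{eq:sing} has a solution for every $\rho=(\rho_1,\rho_2)\in(0,\infty)^2$ outside the set $\Lambda$ of Definition \ref{d:Lambda}.
\end{thm}

For the system without singularities, existence with an upper bound on at least one $\rho_i$ was obtained in \cite{jlw,mn,mr,jkm}. The proof of Theorem \ref{t:main} in \cite{bjmr} studies the low sub-levels of the functional. The inequality of \cite{jw} is localized and combined with covering arguments, to show that on these sub-levels one component concentrates near finitely many points. The sub-levels are then mapped to the join of two spaces of formal barycenters. This requires a neighbourhood retraction onto such spaces, as well as two-sided estimates on the distance of the test functions from them. Later extensions, such as \cite{bat,hjm}, follow the same scheme. A different approach is that of Lee, Li, Wei, Yang and Zhang \cite{deg1,deg2}, who recently computed the Leray--Schauder degree on oriented surfaces through a fine analysis of bubbling solutions. Their formula gives existence in positive genus when the $\alpha_{i,l}$ are integers, while for other weights the degree may vanish.

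\medskip

There are two issues in the problem: compactness of solutions and the variational structure. The first was settled in \cite{lwz,bm} and is the origin of the set $\Lambda$. We quote this result, exactly as \cite{bjmr} does, and use it only in the final passage to the limit. The second is the subject of \cite{bjmr}, and we treat it from the beginning, without using any statement of that paper.

We take as unknowns the densities $f_i=\wh_ie^{u_i}/\int_\Sg\wh_ie^{u_i}dV_g$ and work with their \emph{free energy}. This functional is classical in the scalar case \cite{clmp}, and Shafrir and Wolansky \cite{sw} used it to derive Moser--Trudinger inequalities for systems by duality. Here it simplifies each step of the min-max argument.

First, the two components are coupled through a single term. This term is always bounded below, and it is bounded above if the supports of $f_1$ and $f_2$ stay apart. All our estimates are therefore scalar, and bump functions can be used as test functions. As in \cite{bjmr} (see \cite{bdm} for the scalar case), we place them along two disjoint curves onto which $\Sg$ retracts.

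Second, we do not describe the low sub-levels at all. We only bound the free energy from below on the set where finitely many trigonometric moments vanish. That vanishing moments improve the Moser--Trudinger inequality goes back to Aubin \cite{aubin}, see also \cite{ch}. The closest precedent for our scheme is the work of Bartolucci and Malchiodi \cite{bama} on singular Liouville equations, where the moments of a measure on $\Sp^1$ provide both an improved inequality and a linking. For densities, the inequality we need follows in a few lines from Young's inequality and the Fej\'er kernel. Entropy bounds and the Fej\'er polynomial are also combined in the recent paper \cite{ls}, which deals with inequalities on the CR sphere.

Third, the free energy is a difference of convex functionals, so it decreases along the fixed point iteration for \eqref{eq:reg}. This principle is known from the concave-convex procedure \cite{yr} and from the Ricci iteration \cite{rub}. We use one step of the iteration in place of the deformation lemma, which reduces Struwe's monotonicity argument \cite{struwe,jean} to a single chain of inequalities.

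\medskip

Section \ref{s:prel} introduces the free energy and states the compactness theorem. The test functions are built in Section \ref{s:test}, and the lower bound is proved in Section \ref{s:ineq}. Section \ref{s:minmax} completes the proof of Theorem \ref{t:main}. In Section \ref{s:mf} we observe that the argument also applies to the mean field equation considered in \cite{bjmr}.

\section{Notation and preliminaries}\label{s:prel}

\noindent Unless otherwise indicated, integrals are over $\Sg$ with respect to $dV_g$. We write $d$ for the distance on $\Sg$ and view $\Sp^1$ as the unit circle of $\C$. The letters $C$ and $\kappa$ denote large and small positive constants, whose values may change from line to line.

The Green function is symmetric and satisfies
\begin{equation}\label{eq:green}
\left|G(x,y)-\frac1{2\pi}\log\frac1{d(x,y)}\right|\le C;\qquad\text{in particular}\quad G\ge-C.
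\end{equation}
For $f\in L^2(\Sg)$, the function $Gf=\int G(\cdot,y)f(y)\,dV_g(y)$ is the solution with zero mean of $-\Delta v=f-\int f$. The operator $G$ is bounded from $L^2$ to $H^2$, hence to $H^1$ and to $C^0$. We set
$$
D(f,f')=\iint G(x,y)f(x)f'(y)=\int\nabla Gf\cdot\nabla Gf'.
$$

Fix $\rho\in(0,\infty)^2$. For pairs $f=(f_1,f_2)$ in $L^2$ and $u=(u_1,u_2)$ in $H^1$ define
$$
(Uf)_i=\sum_ja_{ij}\rho_j\,Gf_j,\qquad q(f)=\frac12\sum_{i,j}a_{ij}\rho_i\rho_jD(f_i,f_j),\qquad N(u)_i=\frac{\wh_ie^{u_i}}{\int\wh_ie^{u_i}}.
$$
A pair $u$ with zero mean solves \eqref{eq:reg} with parameters $t\rho$, $t>0$, if and only if
\begin{equation}\label{eq:fix}
u=t\,UN(u).
\end{equation}
Since $A$ is symmetric and positive semi-definite, we have $A^2\le CA$ as quadratic forms. Applying this to $(\rho_1\nabla Gf_1,\rho_2\nabla Gf_2)$ and using Poincar\'e's inequality, we get
\begin{equation}\label{eq:Uq}
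\|Uf\|_{H^1}^2\le C\,q(f).
\end{equation}
By Trudinger's inequality \cite{tru}, if $v$ stays bounded in $H^1(\Sg)$ then $e^v$ stays bounded in every $L^p$, $p<\infty$. Together with Rellich's theorem this gives the standard fact that
\begin{equation}\label{eq:weak}
u^n\rightharpoonup u\ \text{ in }H^1\quad\Longrightarrow\quad N(u^n)\to N(u)\ \text{ in }L^2.
\end{equation}

Let $\cP$ be the convex set of continuous functions $f\ge0$ on $\Sg$ with $\int f=1$, endowed with the uniform distance. The entropies $E_i(f)=\int f\log(f/\wh_i)$ are finite on $\cP$, because $\log\wh_i\in L^1$. For $t>0$, the \emph{free energy} of $f\in\cP^2$ is
\begin{equation}\label{eq:F}
\begin{aligned}
F_t(f)&=\sum_{i=1}^2\rho_iE_i(f_i)-t\,q(f)\\
&=\sum_{i=1}^2\rho_i\bigl[E_i(f_i)-t\rho_iD(f_i,f_i)\bigr]+t\rho_1\rho_2D(f_1,f_2).
\end{aligned}
\end{equation}

We now recall the exceptional set and the compactness theorem.

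\begin{df}\label{d:Lambda}
Given $\alpha_1,\alpha_2\ge0$, put $b_i=2(1+\alpha_i)$ and consider the arc
$$
\{(\sigma_1,\sigma_2)\in[0,\infty)^2:\ \sigma_1^2-\sigma_1\sigma_2+\sigma_2^2=b_1\sigma_1+b_2\sigma_2\}.
$$
Let $\Lambda_{\alpha_1,\alpha_2}$ be the smallest subset of the arc with the following two properties.
\begin{enumerate}
\item It contains $(0,0)$, $(b_1,0)$, $(0,b_2)$, $(b_1,b_1+b_2)$, $(b_1+b_2,b_2)$ and $(b_1+b_2,b_1+b_2)$.
\item Together with $\sigma$, it contains each point $\sigma'$ of the arc for which $\sigma_1'-\sigma_1$ and $\sigma_2'-\sigma_2$ are non-negative and one of them is an even integer.
\end{enumerate}
This set is finite. We put $\Lambda=(\Lambda_1\times\R)\cup(\R\times\Lambda_2)$, where
$$
\Lambda_i=\Bigl\{4\pi n+2\pi\sum_{l=1}^m\sigma^l_i:\ n\in\Z,\ n\ge0,\ (\sigma_1^l,\sigma_2^l)\in\Lambda_{\alpha_{1,l},\alpha_{2,l}}\Bigr\}.
$$
\end{df}

\begin{thm}[{\cite[Theorem 1.1]{lwz}, \cite[Theorem 1.3 and its proof]{bm}}]\label{t:comp}
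Let $\rho^n\to\rho\in(0,\infty)^2\setminus\Lambda$, and let $u^n$ be a solution with zero mean of \eqref{eq:reg} with parameters $\rho^n$. Then a subsequence of $(u^n)$ converges in $H^1$.
\end{thm}

\begin{rem}
In the formula for $\Lambda_i$ as printed in \cite{bjmr}, the points $\sigma^l$ range over the whole arc. This can only enlarge $\Lambda$, so Theorem \ref{t:main} covers that reading as well.
\end{rem}

\section{Trigonometric moments and test functions}\label{s:test}

\noindent From now on $\Sg$ is as in Theorem \ref{t:main}. This assumption is used only in the next lemma, which is a smooth version of \cite[Lemma 3.1]{bjmr}.

\begin{lem}\label{l:curves}
There are a smooth map $\Pi:\Sg\to\Sp^1$ and two smooth curves $\gamma_1,\gamma_2:\Sp^1\to\Sg\setminus\{p_1,\dots,p_m\}$, with disjoint images, such that $\Pi(\gamma_i(w))=w$ for all $w\in\Sp^1$.
\end{lem}

\begin{proof}
The torus and the Klein bottle are the quotients of $\R\times(\R/2\Z)$ by $(a,b)\mapsto(a+1,\pm b)$. On them we take $\Pi=e^{2\pi\sqrt{-1}\,a}$ and the curves $b=0$ and $b=1$. Interpolating between $a$ and a constant with a cut-off function, we make $\Pi$ constant on a small disc without changing it on the curves. By the classification of surfaces, $\Sg$ is the connected sum of a torus or a Klein bottle with another closed surface. We form the sum inside the disc and extend $\Pi$ as a constant. Finally, a diffeomorphism of $\Sg$ moves the points $p_l$ off the curves.
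\end{proof}

For a probability measure $\sigma$ on $\Sp^1$ and $k\ge1$, let $\mu(\sigma)=\int_{\Sp^1}(w,w^2,\dots,w^k)\,d\sigma(w)\in\C^k$. The following fact is due to Carath\'eodory \cite{car}; compare \cite[Section 3]{bama}. We include its proof.

\begin{lem}\label{l:car}
There is a weakly continuous family $\{\sigma_z\}_{z\in\C^k\setminus\{0\}}$ of probability measures on $\Sp^1$, each supported in at most $k$ points, such that $\re\langle\mu(\sigma_z),z\rangle\ge\kappa|z|$.
\end{lem}

\begin{proof}
The image $K$ of $\mu$ is compact and convex. It is a neighbourhood of $0$, since for small $z$ the measure with density $1+2\re\sum_n\overline{z_n}w^n$ with respect to normalized arc length is a probability measure with moments $z$.

Let $b\in\partial K$, and choose $a\neq0$ such that $b$ maximizes $\re\langle\cdot,a\rangle$ on $K$. Any $\sigma$ with $\mu(\sigma)=b$ then maximizes $\int_{\Sp^1} P\,d\sigma$, where $P(w)=\re\sum_n\overline{a_n}w^n$, so it is supported in the set of maximum points of $P$. There are at most $k$ such points, because they are multiple zeros of $\max P-P$, a non-zero trigonometric polynomial of degree at most $k$. The masses of $\sigma$ at these points are determined by $b$ through a Vandermonde system.

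Thus $\mu:\mu^{-1}(\partial K)\to\partial K$ is a continuous bijection between compact Hausdorff spaces, hence a homeomorphism. The ray from $0$ through $z$ meets $\partial K$ at a single point, which depends continuously on $z$ and has norm at least $\kappa$. We let $\sigma_z$ be its preimage.
\end{proof}

Fix integers $k_1,k_2\ge0$, and set
$$
I=\{t>0:\ 4\pi k_i<t\rho_i<4\pi(k_i+1),\ i=1,2\},\qquad Z=\C^{k_1}\times\C^{k_2},
$$
where $\C^0=\{0\}$. Define the continuous map $M:\cP^2\to Z$ by
$$
M(f)=(M_1(f_1),M_2(f_2)),\qquad M_i(f_i)=\Bigl(\int\Pi^nf_i\Bigr)_{n=1,\dots,k_i},
$$
where $\Pi^n$ is the $n$-th power of the complex-valued function $\Pi$.

For $\lambda\ge1$ and $y\in\Sg$, let $\eta_{\lambda,y}\in\cP$ be the function $(1-\lambda d(\cdot,y))_+$ divided by its integral. It depends continuously on $(\lambda,y)$, vanishes outside the ball $B_{1/\lambda}(y)$, and is bounded by $C\lambda^2$. Choose $\lambda_0\ge1$ so that the closed $1/\lambda_0$-neighbourhoods $V_1,V_2$ of the two curves are disjoint and contain no $p_l$. For $\zeta\in\C^{k_i}$ we use Lemma \ref{l:car} with $k=k_i$ and put
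$$
\varphi_i(\zeta)=\int_{\Sp^1}\eta_{|\zeta|,\gamma_i(w)}\,d\sigma_\zeta(w)\qquad\text{if }|\zeta|\ge\lambda_0.
$$
We complete the definition by setting $\varphi_i(0)=\eta_{\lambda_0,\gamma_i(1)}$, and $\varphi_i(s\zeta)=s\varphi_i(\zeta)+(1-s)\varphi_i(0)$ for $|\zeta|=\lambda_0$ and $0<s<1$. Then $\varphi_i:\C^{k_i}\to\cP$ is continuous, and each $\varphi_i(\zeta)$ is supported in $V_i$. Our test functions are
$$
\Phi:Z\to\cP^2,\qquad\Phi(z_1,z_2)=(\varphi_1(z_1),\varphi_2(z_2)).
$$

\begin{pro}\label{p:test}
For each $t\in I$ there are $C,\kappa>0$ such that $F_t(\Phi(z))\le C-\kappa\log(1+|z|)$ for all $z\in Z$.
\end{pro}

\begin{proof}
The last term in \eqref{eq:F} is bounded, since $G$ is bounded on $V_1\times V_2$. It is therefore enough to show that $f=\varphi_i(\zeta)$ satisfies
\begin{equation}\label{eq:one}
E_i(f)-t\rho_iD(f,f)\le C-\kappa\log(1+|\zeta|).
\end{equation}
As $\wh_i\ge\kappa$ on $V_i$, we have $E_i(f)\le\log\max f+C$. Together with $G\ge-C$, this proves \eqref{eq:one} for $|\zeta|\le\lambda_0$, and in particular when $k_i=0$.

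Let now $\lambda=|\zeta|\ge\lambda_0$. Then $f=\sum_{n=1}^{k_i}s_n\eta_{\lambda,y_n}$ with $s_n\ge0$ and $\sum s_n=1$, so $E_i(f)\le2\log\lambda+C$. By \eqref{eq:green} we have $G\ge\frac1{2\pi}\log\lambda-C$ on $B_{1/\lambda}(y_n)\times B_{1/\lambda}(y_n)$. Using $G\ge-C$ for the mixed terms, we find
$$
D(f,f)\ge\frac{\log\lambda}{2\pi}\sum_ns_n^2-C\ge\frac{\log\lambda}{2\pi k_i}-C.
$$
Since $t\rho_i>4\pi k_i$, inequality \eqref{eq:one} follows.
\end{proof}

Let $\Gamma$ be the class of continuous maps $\xi:Z\to\cP^2$ which coincide with $\Phi$ outside some compact set.

\begin{pro}\label{p:link}
For every $\xi\in\Gamma$ there is $z\in Z$ with $M(\xi(z))=0$.
\end{pro}

\begin{proof}
There is nothing to prove if $Z=\{0\}$. Since $\Pi$ is Lipschitz and $\Pi\circ\gamma_i$ is the identity, we have $|M_i(\varphi_i(\zeta))-\mu(\sigma_\zeta)|\le C/|\zeta|$ for $|\zeta|\ge\lambda_0$. By Lemma \ref{l:car} and the boundedness of $M_i$,
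$$
\re\langle M_i(\varphi_i(\zeta)),\zeta\rangle\ge\kappa|\zeta|-C\qquad\text{for all }\zeta\in\C^{k_i}.
$$
Hence $\re\langle M(\xi(z)),z\rangle>0$ on a large sphere $|z|=R$. If $M\circ\xi$ had no zero, the map $z\mapsto-R\,M(\xi(z))/|M(\xi(z))|$ would send the ball $|z|\le R$ continuously to itself without fixed points, contradicting Brouwer's theorem.
\end{proof}

\section{An entropy inequality under vanishing moments}\label{s:ineq}

\noindent We next show that $F_t$ is bounded below where $M$ vanishes. This rests on the following improved form of the logarithmic Hardy--Littlewood--Sobolev inequality.

\begin{pro}\label{p:hls}
Let $k\ge0$ be an integer and let $0<\tau<4\pi(k+1)$. There is a constant $C$ such that
$$
\tau D(f,f)\le\int f\log f+C
$$
for all $f\in\cP$ with $\int\Pi^nf=0$ for $1\le n\le k$.
\end{pro}

\begin{proof}
Consider the normalized Fej\'er kernel
$$
W(x,y)=\Bigl|\frac1{k+1}\sum_{n=0}^k\Pi(x)^n\,\Pi(y)^{-n}\Bigr|^2.
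$$
Since $f$ is real, $\int\Pi^nf=0$ for $1\le|n|\le k$. Expanding the square, we obtain
\begin{equation}\label{eq:fejer}
\int W(x,y)f(x)\,dV_g(x)=\frac1{k+1}\qquad\text{for all }y\in\Sg.
\end{equation}
Moreover $W$ is Lipschitz, $0\le W\le1$ and $W(x,x)=1$. Hence $(1-W)\log d$ is bounded, and \eqref{eq:green} gives
\begin{equation}\label{eq:GW}
2\pi G(x,y)\le W(x,y)\log\frac1{d(x,y)}+C.
\end{equation}
Set $\beta=\frac{\tau}{2\pi(k+1)}\in(0,2)$. By Young's inequality $ab\le a\log a+e^b$, valid for $a\ge0$ and $b\in\R$,
$$
f(y)\,\beta\log\frac1{d(x,y)}\le f(y)\log f(y)+d(x,y)^{-\beta}.
$$
Multiply by $W(x,y)f(x)$ and integrate in both variables. Using \eqref{eq:GW} on the left, and \eqref{eq:fejer} and $W\le1$ on the right, we get
$$
2\pi\beta\,D(f,f)\le\frac1{k+1}\int f\log f+\sup_{x\in\Sg}\int d(x,y)^{-\beta}\,dV_g(y)+C.
$$
The supremum is finite because $\beta<2$. Multiplying by $k+1$ concludes the proof.
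\end{proof}

\begin{cor}\label{c:low}
For each $t\in I$, the functional $F_t$ is bounded below on $\{f\in\cP^2:M(f)=0\}$.
\end{cor}

\begin{proof}
As $\wh_i$ is bounded above, $E_i(f_i)\ge\int f_i\log f_i-C$. Proposition \ref{p:hls}, with $k=k_i$ and $\tau=t\rho_i$, then bounds each bracket in \eqref{eq:F} from below. The last term is bounded below because $G\ge-C$.
\end{proof}

\section{Min-max scheme}\label{s:minmax}

\noindent For $t\in I$ define
$$
c(t)=\inf_{\xi\in\Gamma}\ \sup_{z\in Z}F_t(\xi(z)).
$$
Proposition \ref{p:test} gives $c(t)<+\infty$, while Proposition \ref{p:link} and Corollary \ref{c:low} give $c(t)>-\infty$. The class $\Gamma$ does not depend on $t$ and $q\ge0$, so $c$ is non-increasing. In particular it is differentiable almost everywhere in $I$.

We deform the elements of $\Gamma$ by means of the continuous map
$$
T:\cP^2\to\cP^2,\qquad Tf=N(t\,Uf).
$$

\begin{lem}\label{l:descent}
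Let $f\in\cP^2$, $s\in[0,1]$ and $f'=(1-s)f+s\,Tf$. Then
$$
F_t(f')\le F_t(f)-t\,q(f'-f).
$$
\end{lem}

\begin{proof}
Let $u=t\,Uf$. For $\psi\in\cP^2$ consider the relative entropy
$$
H(\psi)=\sum_i\rho_i\int\psi_i\log\frac{\psi_i}{(Tf)_i}=\sum_i\rho_i\Bigl(E_i(\psi_i)-\int\psi_iu_i+\log\int\wh_ie^{u_i}\Bigr).
$$
It is convex, it is non-negative by Jensen's inequality, and $H(Tf)=0$. Hence $H(f')\le(1-s)H(f)\le H(f)$. On the other hand, expanding the quadratic form $q$ gives
$$
t\,q(f')=t\,q(f)+\sum_i\rho_i\int(f_i'-f_i)u_i+t\,q(f'-f).
$$
Therefore $F_t(f')-F_t(f)=H(f')-H(f)-t\,q(f'-f)\le-t\,q(f'-f)$.
\end{proof}

\begin{pro}\label{p:ae}
If $c$ is differentiable at $t\in I$, then \eqref{eq:fix} has a solution.
\end{pro}

\begin{proof}
Let $L=|c'(t)|+1$. For all small $\e>0$ we have $c(t-\e)<c(t)+L\e$, so there is $\xi\in\Gamma$ with
$$
\sup_{z\in Z}F_{t-\e}(\xi(z))\le c(t)+L\e.
$$
By Proposition \ref{p:test} there is $R$ such that $F_t(\xi(z))\le c(t)-\e$ for $|z|\ge R$. Take a continuous function $s:Z\to[0,1]$ with compact support which equals $1$ for $|z|\le R$. The map $\xi'=(1-s)\,\xi+s\,T\xi$ belongs to $\Gamma$, so $F_t(\xi'(z))>c(t)-\e$ at some point $z$. Since $F_t(\xi')\le F_t(\xi)$ by Lemma \ref{l:descent}, this point satisfies $|z|<R$. Thus $\xi'(z)=Tf$, where $f=\xi(z)$. Using Lemma \ref{l:descent} again, together with $F_t=F_{t-\e}-\e q$, we obtain
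$$
c(t)-\e<F_t(Tf)\le F_t(f)-t\,q(Tf-f)\le c(t)+L\e-\e\,q(f)-t\,q(Tf-f).
$$
As $q\ge0$, it follows that
$$
q(f)\le L+1,\qquad t\,q(Tf-f)\le(L+1)\,\e.
$$

Put $u^\e=t\,Uf$. By \eqref{eq:Uq}, as $\e\to0$ the pairs $u^\e$ stay bounded in $H^1$ and
$$
t\,UN(u^\e)-u^\e=t\,U(Tf-f)\to0\qquad\text{in }H^1.
$$
Along a sequence $\e\to0$ we have $u^\e\rightharpoonup u$ in $H^1$, and \eqref{eq:weak} yields $u=t\,UN(u)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:main}]
As $k_1,k_2$ range over the non-negative integers, the intervals $I$ cover $(0,\infty)$ except for a countable set. By Proposition \ref{p:ae}, equation \eqref{eq:fix} is therefore solvable for almost every $t>0$. Choose $t_n\to1$ and $u^n$ with $u^n=t_nUN(u^n)$. Since $\rho\notin\Lambda$, Theorem \ref{t:comp} provides a subsequence converging in $H^1$ to some $u$, and $u=UN(u)$ by \eqref{eq:weak}. Thus $u$ solves \eqref{eq:reg}. It is a classical solution by elliptic regularity, as the $\wh_i$ are H\"older continuous. Subtracting $4\pi\sum_l\alpha_{i,l}G(\cdot,p_l)$ from $u_i$ gives a solution of \eqref{eq:sing}.
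\end{proof}

\section{The mean field equation}\label{s:mf}

\noindent The paper \cite{bjmr} also treats the equation
\begin{equation}\label{eq:mf}
-\Delta u=\lambda_1\left(\frac{he^u}{\int he^u}-1\right)-\lambda_2\left(\frac{he^{-u}}{\int he^{-u}}-1\right),
\end{equation}
with $h$ smooth and positive. In our setting its variational analysis needs no new estimate.

\begin{pro}
Let $\Sg$ be as in Theorem \ref{t:main} and let $\lambda_1,\lambda_2>0$. For almost every $t>0$, equation \eqref{eq:mf} with parameters $(t\lambda_1,t\lambda_2)$ has a solution.
\end{pro}

\begin{proof}
The proof of Proposition \ref{p:ae} uses only that $A$ is symmetric and positive semi-definite, with $a_{11}=a_{22}=2$ and $a_{12}\le0$. The last term in \eqref{eq:F} is then multiplied by $-a_{12}$, and nothing else changes. Take $a_{12}=-2$, $\wh_1=\wh_2=h$ and $\rho_i=\lambda_i/2$. Then $(Uf)_2=-(Uf)_1$ for every $f$, so a solution of \eqref{eq:fix} has the form $(u,-u)$, and $u$ is the required solution.
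\end{proof}

If $\lambda_1$ and $\lambda_2$ are not multiples of $8\pi$, the compactness result for \eqref{eq:mf} that \cite{bjmr} draws from \cite{jwyz} allows one to let $t\to1$ as above. This recovers \cite[Theorem 6.2]{bjmr}.

\end{document}
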